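# Fundamental Limits for Quantum Detection with Unlabeled and Correlated Data using Analytic Discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error exponents of binary quantum hypothesis testing are known exactly when the receiver holds identical copies of a state. When the hypotheses are sets of correlated states, the available general answers are limits of divergences between ever larger density matrices. We show that, for hypotheses closed under permutations and tensor products, and under mild regularity conditions, the whole error trade-off is determined by two scalar generating functions of one single-copy matrix. The optimal exponent is an infimum over matrix-valued analytic functions on the unit disc, and also a supremum over polynomials. This gives single-copy formulas for the exponents of non-identical states received in unknown order, and of networks in which a fixed fraction of the sensors sends an arbitrary entangled state. It also expresses the regularized relative entropy of any Brandão–Plenio resource theory through the largest expectations of tensor powers. An explicit detector approaches the limits. Two qubit examples show that the natural transcriptions of the classical unlabeled exponent can be wrong by an arbitrarily large amount.

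**Index Terms:** Quantum hypothesis testing, unlabeled detection, composite hypotheses, error exponents, analytic discs.

## I. Introduction and Motivations

A receiver that collects quantum systems from many sources seldom holds identical copies of one state. The sources may differ, the order of arrival may be lost, and some sources may be controlled by an opponent. In entanglement testing, one hypothesis contains every separable state, however correlated across the copies. In all these cases a hypothesis is a *set* of states of $n$ systems, and the set is unchanged when the systems are reordered.

For classical data, this symmetry reduces the problem to counting how often each symbol occurs. A small example shows that counting is not enough for quantum data. Suppose that, under the alternative, half of the sensors send the qubit $|0\rangle$ and half send $|+\rangle$, in unknown order. Let

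$$A=\begin{pmatrix}1&0\\-2&-1\end{pmatrix},\qquad\text{so that}\qquad A^\dagger|0\rangle=|0\rangle,\quad A^\dagger|+\rangle=-|+\rangle. \tag{1}$$

The sum of $A^\dagger$ over the $n$ positions annihilates the received vector, whatever the order. The data thus obey an exact conservation law, but the conserved quantity is not Hermitian. How much is such a law worth for detection? Which description of the hypotheses accounts for all laws of this kind?

### A. Related Work

For identical copies, the Stein exponent is the relative entropy [1], [2], and the Chernoff and Hoeffding exponents are given by the Petz Rényi divergences; see [3] and the references there. For classical non-identical data in unknown order, the exponents were found by Chen and Wang [4] and by Marano and Willett [5].

The general results for sets of quantum states involve regularization. The generalized Stein lemma, formulated in [6] and proved in [7], [8], gives a regularized relative entropy; see also [9]–[11]. One cannot in general replace the limit by the divergence of the worst single-copy pair [12]. The result closest to ours is that of Fang and Hayashi [13]. For convex compact families closed under tensor products, they identify the optimal trade-off with a limit of Hoeffding divergences, each minimized over pairs of $n$-copy states.

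The joint decay of the two errors in resource testing is studied in [14]. Robustness to almost-iid sources, for instance with $o(n)$ defective copies, is treated in [15], [16]. The copy complexity of testing the average of non-identical states is the subject of [17].

### B. Contribution

We remove the $n$-copy divergences from the answer. Each hypothesis enters only through $M(X)$, the growth rate of the largest expectation of $X^{\otimes n}$. Theorem 2 gives the exact error trade-off in terms of these two functions.

For unlabeled sensors, and for a constant fraction of Byzantine sensors, $M$ is explicit. Theorems 3 and 4 then give the exponents without any limit in $n$. To our knowledge, no single-copy expression was available for either problem with noncommuting states. For resource theories, we find that the regularized relative entropy is a functional of $M$ alone.

Two qualifications are in order. Our formulas are optimizations over functions, not closed forms. Also, for families such as the separable states, $M$ is itself a limit, which we do not evaluate.

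The converse treats linear functionals on permutation-invariant operators as polynomials, and shows that a hypothesis makes them a Banach algebra. The principle that submultiplicative norms on polynomials behave like supremum norms is known in complex geometry; see Finski [18]. The passage from polynomials to discs uses Poletsky's theorem [19].

Section II fixes the notation and recalls two known limits. Section III states the results, Section IV constructs the detector, and Section V gives examples. Section VI concludes. The proofs of the four theorems are completed in Appendices A–D.

## II. Detection with Identical Copies or Classical Data

Each system has Hilbert space $\mathbb C^d$, and $\mathbb M$ denotes the complex $d\times d$ matrices. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm. Logarithms are natural.

A *family* is a sequence of nonempty bounded sets $\mathcal A_n$ of positive semidefinite operators on $(\mathbb C^d)^{\otimes n}$. In applications these operators are states, but it is convenient not to require unit trace. For $Y\ge0$ put

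$$h_n(Y)=\sup_{\omega\in\mathcal A_n}\operatorname{tr}\omega Y .$$

Hypothesis $\mathcal H_j$, $j=0,1$, is a family with functions $h_{j,n}$. A test is an operator $0\le T\le I$, whose outcome is a decision for $\mathcal H_0$. Its type I and type II errors are

$$\alpha_n(T)=h_{0,n}(I-T),\qquad \beta_n(T)=h_{1,n}(T).$$

For real $a,b$, define the optimal weighted risk

$$R_n(a,b)=\min_T\big\{e^{na}\alpha_n(T)+e^{nb}\beta_n(T)\big\}.$$

**Proposition 1** (Identical Copies [3]). *For $\rho^{\otimes n}$ against $\sigma^{\otimes n}$, with $\rho,\sigma$ positive definite states,*

$$\lim_{n\to\infty}\tfrac1n\log R_n(0,0)=\min_{0\le s\le1}\log\operatorname{tr}\rho^{1-s}\sigma^s .$$

**Proposition 2** (Classical Unlabeled Data [4], [5]). *Let independent symbols from a finite alphabet be received in unknown order. Suppose that there are finitely many groups of sensors, and that group $y$ has limiting proportion $w_y>0$ and strictly positive laws $q_y$ under $\mathcal H_0$ and $p_y$ under $\mathcal H_1$. The Stein exponent is the minimum of $\sum_y w_yD(r_y\|p_y)$ over laws $r_y$ with $\sum_yw_yr_y=\sum_yw_yq_y$.*

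## III. Detection with Unlabeled and Correlated Quantum Data

Call an operator *invariant* if it commutes with all permutations of the $n$ systems. We start with a standard observation.

**Lemma 1** (Invariant Operators and Polynomials). *If both families are closed under permutations, averaging a test over permutations increases neither error. Moreover, the rule*

$$\langle G,f^{\otimes n}\rangle=G(f),\qquad f\in\mathbb M,$$

*identifies the homogeneous polynomials $G$ of degree $n$ in the entries of $f$ with the linear functionals on invariant operators.*

*Proof:* The errors are convex and permutation-symmetric functions of $T$. The invariant operators are the symmetric tensors in $\mathbb M^{\otimes n}$, and these are spanned by the powers $f^{\otimes n}$. ∎

For diagonal $f$, the coefficients of the polynomial $\operatorname{tr}\omega f^{\otimes n}$ are the probabilities of the types. We shall need all matrices $f$. Define the *generating function* of a family by

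$$M(X)=\sup_{n\ge1}h_n(X^{\otimes n})^{1/n},\qquad X\in\mathbb M,\ X\ge0. \tag{2}$$

**Assumption A.** *Each of the two families has the following properties.*

- **(A1)** *$\mathcal A_n$ is closed under permutations of the systems.*
- **(A2)** *If $\omega\in\mathcal A_n$ and $\omega'\in\mathcal A_{n'}$, then $\omega\otimes\omega'\le\omega''$ for some $\omega''\in\mathcal A_{n+n'}$.*
- **(A3)** *Some nonzero element of $\mathcal A_1$ has a support projection $P$ such that, for every $n$, all elements of $\mathcal A_n$ are supported in $P^{\otimes n}$.*
- **(A4)** *$M$ is finite and continuous.*

Condition (A3) is automatic if $\mathcal A_1$ contains a positive definite operator. By Fekete's lemma, the supremum in (2) is a limit. With $M_j$ and $P_j$ referring to $\mathcal H_j$, set

$$\varphi_0(f)=\log M_0(f^\dagger f),\qquad \varphi_1(f)=\log M_1(ff^\dagger),$$

$$u_{a,b}(f)=\min\{\varphi_0(f)+a,\ \varphi_1(f)+b\}.$$

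The order of the factors differs under the two hypotheses.

A *disc* is an $\mathbb M$-valued function $F$, holomorphic near the closed unit disc, with $F(0)=I$. Let $m$ be the uniform probability measure on the unit circle.

**Definition** (Error Exponents). *For real $a,b$, let*

$$\Lambda(a,b)=\inf_{F\text{ a disc}}\int u_{a,b}(F)\,dm. \tag{3}$$

*For $a>0$, let $\Omega(a)=\sup\{b:\Lambda(a,b)\le0\}$, and put $\Omega(0)=\sup_{a>0}\Omega(a)$.*

**Theorem 1** (Properties of $\Lambda$ and $\Omega$). *Under Assumption A,*

$$\Lambda(a,b)=\sup_{k,G}\ \tfrac1k\log|G(I)|^2, \tag{4}$$

*where $k\ge1$ and $G$ ranges over the homogeneous polynomials of degree $k$ with $|G|^2\le e^{ku_{a,b}}$ on $\mathbb M$. The function $\Lambda$ is either identically $-\infty$, or finite, continuous and concave. The function $\Omega$ is convex and nonincreasing for $a>0$. Finally,*

$$\Omega(0)=\sup_{F,E}\ \frac{-1}{m(E)}\left[\int_{E^c}\varphi_0(F)\,dm+\int_E\varphi_1(F)\,dm\right], \tag{5}$$

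*where $F$ is a disc and $E$ is a Borel subset of the circle with $m(E)>0$.*

*Proof:* See Appendix A. ∎

Every disc therefore bounds $\Lambda$ from above, every polynomial allowed in (4) bounds it from below, and no gap remains. The next theorem, our main result, shows that these quantities govern the errors.

**Theorem 2** (Optimal Trade-off). *Under Assumption A, for all real $a,b$ we have $R_n(a,b)\le2e^{n\Lambda(a,b)}$ for every $n$, and*

$$\lim_{n\to\infty}\tfrac1n\log R_n(a,b)=\Lambda(a,b). \tag{6}$$

*In particular, the Chernoff exponent is $-\Lambda(0,0)$. For every $a>0$:*

*a) Any tests with $\liminf-\frac1n\log\alpha_n\ge a$ satisfy $\limsup-\frac1n\log\beta_n\le\Omega(a)$.*

*b) There are tests with $\liminf-\frac1n\log\alpha_n\ge a$ and $\lim-\frac1n\log\beta_n=\Omega(a)$.*

*Proof:* See Section IV for the upper bound on $R_n$, and Appendix B for the rest. ∎

Thus two families with the same generating function have the same exponents, even if one of them contains states entangled across the copies and the other does not.

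We apply the theorem to four models.

- **(I) Identical copies.** $\mathcal A_n=\{\tau^{\otimes n}\}$ for a state $\tau$.
- **(U) Unlabeled sensors.** $\mathcal A_n$ consists of all reorderings of $\tau_1\otimes\cdots\otimes\tau_n$. The states satisfy $\tau_i\ge\delta I$ for some $\delta>0$, and their empirical distribution converges weakly to a measure $\mu$.
- **(B) Byzantine sensors.** Fix a positive definite state $\tau$ and $0\le\gamma<1$. Then $\mathcal A_n$ consists of all reorderings of $\tau^{\otimes(n-k)}\otimes\xi$, where $k\le\gamma n$ and $\xi$ is any state of $k$ systems.
- **(R) Resource theories** [6]. The $\mathcal A_n$ are closed convex sets of states. They are closed under permutations, tensor products and partial traces, and $\mathcal A_1$ contains a positive definite state. The separable states are an example.

**Theorem 3** (Exponents of the Four Models). *Let each hypothesis follow one of these models. Then (6), a) and b) hold, with $M$ given by (2) in model (R), and otherwise by*

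$$M(X)=\begin{cases}\operatorname{tr}\tau X&\text{in model (I)},\\[2pt] \exp\displaystyle\int\log\operatorname{tr}(\tau X)\,d\mu(\tau)&\text{in model (U)},\\[2pt] (\operatorname{tr}\tau X)^{1-\gamma}\,\|X\|^{\gamma}&\text{in model (B)}.\end{cases} \tag{7}$$

*Proof:* See Appendix C. ∎

For example, if both hypotheses are unlabeled, with limits $\mu_0$ and $\mu_1$, the Chernoff exponent equals

$$-\inf_F\int\min\left\{\int\log\operatorname{tr}(F\rho F^\dagger)\,d\mu_0(\rho),\ \int\log\operatorname{tr}(F^\dagger\sigma F)\,d\mu_1(\sigma)\right\}dm .$$

Only $d\times d$ matrices appear in this expression.

Consider next a fixed bound on the type I error. Let $\beta^*_{n,\varepsilon}=\min\{\beta_n(T):\alpha_n(T)\le\varepsilon\}$.

**Theorem 4** (Stein Exponent). *Let $\mathcal H_0$ follow (I) or (U), and let $\mathcal H_1$ follow (U), (B) or (R). For every $0<\varepsilon<1$,*

$$\lim_{n\to\infty}-\tfrac1n\log\beta^*_{n,\varepsilon}=\Omega(0).$$

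*If $\mathcal H_0$ follows (U), this value is the same as for identical copies of $\bar\rho=\int\rho\,d\mu_0(\rho)$.*

*Proof:* See Appendix D. ∎

For $\rho^{\otimes n}$ against a family of type (R), the generalized Stein lemma [7], [8] identifies the same limit with the regularized relative entropy. Combining it with (5) gives

$$\lim_{n\to\infty}\frac1n\min_{\omega\in\mathcal A_n}D(\rho^{\otimes n}\|\omega)=\sup_{F,E}\frac{-1}{m(E)}\left[\int_{E^c}\log\operatorname{tr}(F\rho F^\dagger)\,dm+\int_E\log M(FF^\dagger)\,dm\right].$$

In particular, the regularized relative entropy of entanglement is determined by the growth rates of the largest expectations of the operators $X^{\otimes n}$ in separable states.

## IV. An Asymptotically Optimal Detector

The detector is built in two steps. A disc splits the identity into two operators, in general not Hermitian, and the following lemma converts this splitting into a test.

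**Lemma 2.** *If $Z_0+Z_1=I$, then*

$$T=Z_1\,(Z_0^\dagger Z_0+Z_1^\dagger Z_1)^{-1}Z_1^\dagger \tag{8}$$

*is a test, and it satisfies $T\le2Z_1Z_1^\dagger$ and $I-T\le2Z_0^\dagger Z_0$.*

*Proof:* Put $B=Z_0Z_0^\dagger+Z_1Z_1^\dagger$ and $C=Z_0^\dagger Z_0+Z_1^\dagger Z_1$. By the parallelogram identity, both are at least $I/2$. Since $Z_0$ and $Z_1$ commute,

$$V=\begin{pmatrix}Z_1&Z_0\\-Z_0^\dagger&Z_1^\dagger\end{pmatrix}\quad\text{satisfies}\quad VV^\dagger=\begin{pmatrix}B&0\\0&C\end{pmatrix}.$$

Hence $V$ is invertible and $V^\dagger(VV^\dagger)^{-1}V=I$. The lower right block of this identity reads

$$Z_0^\dagger B^{-1}Z_0+Z_1C^{-1}Z_1^\dagger=I,$$

which gives all the claims. ∎

The matrix $V$ is familiar from the theory of commuting pairs of operators [20]. For two fixed states, a factor-two bound of this kind is the harmonic-mean bound of Cheng and Liu [21]. We need the operator form because it holds for all states at once.

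Now fix $a,b$, a disc $F$ and a number $c>0$. On the circle, let $v=\max\{u_{a,b}(F),-c\}$, which is continuous, and put $\bar v=\int v\,dm$. The scalar function

$$g(\zeta)=\exp\left(\frac12\int\frac{w+\zeta}{w-\zeta}\,\big(\bar v-v(w)\big)\,dm(w)\right)$$

is bounded and holomorphic in the open disc. It has $g(0)=1$, and $|g|^2=e^{\bar v-v}$ almost everywhere on the circle.

Let $E$ be the part of the circle where $\varphi_1(F)+b\le\varphi_0(F)+a$. Since $\varphi_j(zf)=\varphi_j(f)+\log|z|^2$, almost everywhere

$$\varphi_1(gF)+b\le\bar v\ \text{ on }E,\qquad \varphi_0(gF)+a\le\bar v\ \text{ on }E^c .$$

Define

$$Z_0=\int_{E^c}(gF)^{\otimes n}\,dm,\qquad Z_1=\int_E(gF)^{\otimes n}\,dm .$$

The mean value property gives $Z_0+Z_1=I$. The detector is the test (8).

For every $\omega$ allowed by $\mathcal H_1$, Lemma 2, the Cauchy–Schwarz inequality and (2) give

$$\operatorname{tr}\omega T\le2\|\omega^{1/2}Z_1\|_{\rm HS}^2\le2\int_Ee^{n\varphi_1(gF)}\,dm\le2\,m(E)\,e^{n(\bar v-b)}.$$

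In the same way, $\alpha_n(T)\le2\,m(E^c)\,e^{n(\bar v-a)}$. Thus $R_n(a,b)\le2e^{n\bar v}$. Letting $c\to\infty$ and taking the infimum over $F$ proves

$$R_n(a,b)\le2e^{n\Lambda(a,b)}. \tag{9}$$

The design of the detector does not depend on the sample size: one disc serves for every $n$.

## V. Examples with Unlabeled Qubits

Let $\mathcal H_0$ consist of identical copies of $\rho$. Under $\mathcal H_1$, let half of the sensors send $\sigma_1$ and half send $\sigma_2$, in unknown order. Proposition 2 and its Lagrange dual have the quantum transcriptions

$$U=\min_{(\omega_1+\omega_2)/2=\rho}\ \tfrac12D(\omega_1\|\sigma_1)+\tfrac12D(\omega_2\|\sigma_2),$$

$$L=\sup_{z_1,z_2>0}\ D\Big(\rho\,\Big\|\,\tfrac{z_1\sigma_1+z_2\sigma_2}2\Big)+\tfrac12\log(z_1z_2),$$

where $\omega_1,\omega_2$ are states. Both equal the Stein exponent when the three states commute, and also when $\sigma_1=\sigma_2$. We show that neither does in general. For a unit vector $\psi$, write $[\psi]_\delta=(1-2\delta)|\psi\rangle\langle\psi|+\delta I$.

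### A. The Exponent Can Far Exceed $L$

Take $\sigma_1=[0]_\delta$ and $\sigma_2=[+]_\delta$, and let $\rho$ have Bloch vector $(\frac12,\frac12,\frac12)$. We claim that $\Omega(0)\to\infty$ as $\delta\to0$, while $L\le\log20$ for $\delta\le\frac14$.

The matrix in (1) has $\operatorname{tr}\rho A=i/2$, so

$$\varphi_0(e^{wA})=-\operatorname{Im}w+O(|w|^2).$$

Hence there are $w_0\in\mathbb C$ and $c>0$ such that $\varphi_0(e^{wA})\le-c$ for all $w$ near $w_0$. By (1), $\varphi_1(e^{wA})$ tends to $\operatorname{Re}w-\operatorname{Re}w=0$ as $\delta\to0$, uniformly for bounded $w$.

Let $E$ be an open arc of measure $s\in(0,1)$. Runge's theorem gives a polynomial $w(\zeta)$ with $w(0)=0$ that is uniformly close to $w_0$ on $E^c$. Using $F(\zeta)=e^{w(\zeta)A}$ in (5), we get

$$\liminf_{\delta\to0}\Omega(0)\ge(1-s)c/s .$$

Since $s$ is arbitrary, $\Omega(0)\to\infty$.

The objective in $L$ is unchanged when $z_1,z_2$ are scaled together. Consider $z_1=1$ and $z_2=t\le1$. From $I\le4(|0\rangle\langle0|+|+\rangle\langle+|)$ we get

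$$\tfrac12(\sigma_1+t\sigma_2)\ge\tfrac14\big(|0\rangle\langle0|+t|+\rangle\langle+|\big)\ge\tfrac1{20}\big(|0\rangle\langle0|+t|1\rangle\langle1|\big).$$

The logarithm is operator monotone and $\langle1|\rho|1\rangle=\frac14$. The objective is therefore at most $\log20-\frac14\log t+\frac12\log t\le\log20$. The case $z_1\le z_2$ is symmetric, because $\langle-|\rho|-\rangle=\frac14$.

By Proposition 2 and data processing, $L$ also bounds the Stein exponent of any receiver that applies one fixed finite-outcome measurement to each qubit and counts the outcomes. In this example, collective measurements have an unbounded advantage over such receivers.

### B. The Exponent Can Be Far Below $U$

Take $\sigma_1=[0]_\delta$ and $\sigma_2=[1]_\delta$, and let $\rho$ have Bloch vector $(\frac12,0,0)$. Then $U\to\infty$ as $\delta\to0$. Indeed, a bounded value would force $\omega_1\to|0\rangle\langle0|$ and $\omega_2\to|1\rangle\langle1|$, whose average is not $\rho$.

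On the other hand, $\Omega(0)\le\log2$. For even $n$, let $\Pi$ project onto the strings with $n/2$ ones. It has probability at least $1/(n+1)$ under both hypotheses. Under $\mathcal H_1$, this is the probability that two independent, identically distributed binomial variables agree. For an invariant test, it follows that

$$\beta_n(T)\ge\frac{2^{-n}}{n+1}\operatorname{tr}\Pi T .$$

The Cauchy–Schwarz inequality also gives

$$\frac1{n+1}\le|\operatorname{tr}\Pi T\rho^{\otimes n}|+|\operatorname{tr}\Pi(I-T)\rho^{\otimes n}|\le(\operatorname{tr}\Pi T)^{1/2}+\alpha_n(T)^{1/2}.$$

If $\alpha_n$ decays exponentially, then $\beta_n\ge2^{-n}/(4(n+1)^3)$ for large even $n$. Hence $\Omega(a)\le\log2$ for all $a>0$.

## VI. Conclusions

Under Assumption A, the optimal error trade-off between two sets of quantum states depends only on the growth rates of the expectations of tensor powers. Discs provide detectors, polynomials provide converse bounds, and the two meet. For unlabeled and Byzantine sensors, the result is a single-copy formula.

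We have not bounded the degree of the disc needed for a prescribed accuracy. Models (U) and (B) also exclude singular states. Both questions are left open.

## Appendix A: Proof of Theorem 1

We use two facts from complex analysis.

**Theorem** (Poletsky [19]). *Let $u:\mathbb C^N\to[-\infty,\infty)$ be upper semicontinuous. Let $\hat u(x)$ be the infimum of $\int u(F)\,dm$ over maps $F$ holomorphic near the closed unit disc with $F(0)=x$. Then $\hat u$ is plurisubharmonic or identically $-\infty$.*

**Theorem** (Equality of Hulls [22, Th. 4.3.4]). *If $K\subset\mathbb C^N$ is compact, $v$ is plurisubharmonic on $\mathbb C^N$, and $v(x)>\sup_Kv$, then some polynomial $p$ has $|p(x)|>\sup_K|p|$.*

### A. The Dual Formula

Write $u=u_{a,b}$. If $G$ is allowed in (4) and $F$ is a disc, subharmonicity of $\log|G(F)|$ gives

$$\tfrac1k\log|G(I)|^2\le\int u(F)\,dm .$$

So the supremum in (4) is at most $\Lambda(a,b)$.

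For the reverse inequality, take a real $\lambda<\Lambda(a,b)$. By (A4), $u$ is upper semicontinuous. Its envelope $\hat u$ is therefore plurisubharmonic, and it satisfies

$$\hat u\le u,\qquad \hat u(I)=\Lambda(a,b),\qquad \hat u(zf)=\hat u(f)+\log|z|^2\quad(z\ne0).$$

By (A3), $\varphi_0(f)$ depends only on $fP_0$, and $\varphi_1(f)$ depends only on $P_1f$. Moreover, for some $c>0$,

$$e^{\varphi_0(f)}\ge h_{0,1}(f^\dagger f)\ge c\|fP_0\|_{\rm HS}^2,\qquad e^{\varphi_1(f)}\ge h_{1,1}(ff^\dagger)\ge c\|P_1f\|_{\rm HS}^2. \tag{10}$$

The function $\hat u$ is bounded above on each affine space $f+\mathbb M(I-P_0)$ and on each affine space $f+(I-P_1)\mathbb M$. By Liouville's theorem for plurisubharmonic functions, it is constant on each of them. Hence $\hat u(f)=\hat u(P_1fP_0)$.

Let $K=\{P_1fP_0:u(f)\le0\}$. This set contains $0$ and is invariant under multiplication by scalars of modulus one. It is compact by (10) and (A4). We have $\hat u\le0$ on $K$, whereas $\hat u(x)>0$ at $x=e^{-\lambda/2}P_1P_0$. So there is a polynomial $p$ with

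$$\sup_K|p|\le1<|p(x)| .$$

The power $p^r$ has at most $r\deg p+1$ homogeneous components. By Cauchy's formula, each of them is bounded by $1$ on $K$. For large $r$ we have $|p(x)|^r>r\deg p+1$, so one component $Q$ has $|Q(x)|>1$. Its degree $k$ is necessarily positive.

Put $G(f)=Q(P_1fP_0)$. Then $|G|\le1$ on $\{u\le0\}$, and homogeneity gives $|G|^2\le e^{ku}$ everywhere. Also $|G(I)|^2>e^{k\lambda}$. This proves (4).

### B. The Remaining Properties

The function $\Lambda$ is nondecreasing in each variable, and

$$\Lambda(a+t,b+t)=\Lambda(a,b)+t. \tag{11}$$

It is therefore identically $-\infty$, or finite and Lipschitz. We can also write

$$\Lambda(a,b)=\inf_{F,E}\left[\int_{E^c}(\varphi_0(F)+a)\,dm+\int_E(\varphi_1(F)+b)\,dm\right]. \tag{12}$$

This is an infimum of affine functions, so $\Lambda$ is concave. The set $\{(a,b):a>0,\ b>\Omega(a)\}$ equals $\{a>0,\ \Lambda>0\}$ and is thus convex. Hence $\Omega$ is convex, and it is nonincreasing by the monotonicity of $\Lambda$.

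The integrands in (12) are bounded above. A null set $E$ can therefore be replaced by arcs shrinking to a point, and we may require $m(E)>0$. If $S$ denotes the right side of (5), it follows that $b<S$ exactly when $\Lambda(0,b)<0$.

If $b<S$, then $\Lambda(a,b)\le0$ for small $a>0$, so $b\le\Omega(0)$. If $b<\Omega(0)$, then $\Lambda(a,b')\le0$ for some $a>0$ and $b'>b$. By (11), $\Lambda(0,b)\le-\min\{a,b'-b\}<0$, so $b<S$. This proves (5). ∎

## Appendix B: Proof of Theorem 2

### A. The Banach Algebra of a Hypothesis

Consider one family satisfying Assumption A. Let $\mathcal P_n$ be the space of homogeneous polynomials of degree $n$ with $G(f)=G(fP)$. On invariant operators, define the seminorm

$$s_n(Z)=h_n(Z^\dagger Z)^{1/2}.$$

For $G\in\mathcal P_n$, let $N(G)$ be the least constant such that

$$|\langle G,Z\rangle|\le N(G)\,s_n(Z)\qquad\text{for all invariant }Z, \tag{13}$$

with $N(G)=\infty$ if there is none. On constants, $N$ is the absolute value.

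**Lemma 3.** *$N$ is a finite norm on each $\mathcal P_n$, and $N(GG')\le N(G)N(G')$. For $G\in\mathcal P_k$,*

$$\lim_{q\to\infty}N(G^q)^{1/q}\le\sup\{|G(f)|:M(f^\dagger f)\le1\}. \tag{14}$$

*Proof:* Since $s_n$ is finite, $N(G)>0$ whenever $G\ne0$.

*Submultiplicativity.* Let $G\in\mathcal P_n$, $n\ge1$, have $0<N(G)<\infty$. Let $\mathcal C_n$ be the closed convex hull of $\mathcal A_n$, which is compact. By (13),

$$\inf_{\langle G,Z\rangle=1}\ \max_{\omega\in\mathcal C_n}\operatorname{tr}\omega Z^\dagger Z\ge N(G)^{-2}.$$

The objective is convex in $Z$ and linear in $\omega$. By Sion's minimax theorem, there is a single $\omega\in\mathcal C_n$ with

$$|\langle G,Z\rangle|\le N(G)\,\|Z\omega^{1/2}\|_{\rm HS}$$

for all invariant $Z$. The Riesz representation theorem then gives an operator $\Gamma$ such that

$$G(f)=\operatorname{tr}\big(\Gamma^\dagger f^{\otimes n}\omega^{1/2}\big),\qquad\|\Gamma\|_{\rm HS}\le N(G).$$

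Represent $G'\in\mathcal P_{n'}$, with $0<N(G')<\infty$, by $\Gamma'$ and $\omega'$ in the same way. The identity

$$\langle GG',Z\rangle=\operatorname{tr}\big[(\Gamma\otimes\Gamma')^\dagger Z\,(\omega\otimes\omega')^{1/2}\big]$$

holds for $Z=f^{\otimes(n+n')}$, and hence for every invariant $Z$. By (A2), bilinearity and continuity,

$$\operatorname{tr}(\omega\otimes\omega')Z^\dagger Z\le s_{n+n'}(Z)^2 .$$

The Cauchy–Schwarz inequality now gives $N(GG')\le N(G)N(G')$.

By (10), $N$ is finite on $\mathcal P_1$. Products of elements of $\mathcal P_1$ span $\mathcal P_n$, so $N$ is a finite norm on every $\mathcal P_n$.

*Spectral radius.* The formal sums $\sum_{n\ge0}G_n$, with $G_n\in\mathcal P_n$ and finite norm $\sum_nN(G_n)$, form a commutative unital Banach algebra. In such an algebra, every character $\chi$ has norm one, and the left side of (14) equals $\max_\chi|\chi(G)|$ [23, Chs. 10–11].

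Fix a character $\chi$. The space $\mathcal P_1$ is the dual of $\mathbb MP$, so on $\mathcal P_1$ the character is evaluation at some $f\in\mathbb MP$. By multiplicativity, it is evaluation at $f$ on every $\mathcal P_n$.

For each $n$, the Hahn–Banach theorem gives a linear functional on invariant operators that is dominated by $s_n$ and takes the value $s_n(f^{\otimes n})$ at $f^{\otimes n}$. Let $H$ be its polynomial. By (A3), $s_n(g^{\otimes n}-(gP)^{\otimes n})=0$ for all $g$, so $H\in\mathcal P_n$. Also $N(H)\le1$. Therefore

$$h_n\big((f^\dagger f)^{\otimes n}\big)^{1/2}=H(f)=|\chi(H)|\le1 .$$

This holds for all $n$, so $M(f^\dagger f)\le1$. Inequality (14) follows. ∎

### B. The Converse

Let $N_0$ be the norm just constructed for $\mathcal H_0$. For $\mathcal H_1$, define $N_1$ from the seminorms $h_{1,n}(ZZ^\dagger)^{1/2}$, on polynomials with $G(f)=G(P_1f)$. Transposing all matrices shows that Lemma 3 holds for $N_1$, with $M_1(ff^\dagger)$ in (14).

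Let $G$, of degree $k$, be allowed in (4), with $G(I)\ne0$. It is bounded on the affine spaces considered in Appendix A, so

$$G(f)=G(fP_0)=G(P_1f).$$

In particular $P_1P_0\neq0$, and the linear form $\ell(f)=\operatorname{tr}(P_1fP_0)$ has $\ell(I)>0$.

Write $n=qk+r$ with $0\le r<k$, and put $G_n=G^q\ell^r$. We have $|G|\le e^{ka/2}$ where $\varphi_0\le0$, and $|G|\le e^{kb/2}$ where $\varphi_1\le0$. Lemma 3 gives

$$N_0(G_n)\le e^{na/2+o(n)},\qquad N_1(G_n)\le e^{nb/2+o(n)}.$$

By Lemma 1, some invariant test $T$ attains $R_n(a,b)$. Since $T^2\le T$ and $(I-T)^2\le I-T$,

$$\begin{aligned}|G_n(I)|&\le|\langle G_n,I-T\rangle|+|\langle G_n,T\rangle|\\&\le N_0(G_n)\,\alpha_n(T)^{1/2}+N_1(G_n)\,\beta_n(T)^{1/2}\\&\le e^{o(n)}R_n(a,b)^{1/2}.\end{aligned}$$

Hence $\liminf\frac1n\log R_n(a,b)\ge\frac1k\log|G(I)|^2$. Together with (4) and (9), this proves (6).

For part a), take any real $b<\limsup-\frac1n\log\beta_n$. Then $R_n(a,b)\le e^{o(n)}$ along a subsequence. By (6), $\Lambda(a,b)\le0$, so $b\le\Omega(a)$.

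For part b), every real $b\le\Omega(a)$ has $\Lambda(a,b)\le0$, by monotonicity and continuity. Thus (9) gives a test with $\alpha_n\le2e^{-na}$ and $\beta_n\le2e^{-nb}$. Choose $b=\Omega(a)$ if this is finite, and $b=n$ otherwise. Part a) shows that the limit is exactly $\Omega(a)$. ∎

## Appendix C: Proof of Theorem 3

Model (I) clearly satisfies Assumption A. In model (B), conditions (A1)–(A3) are immediate, and

$$h_n(X^{\otimes n})=(\operatorname{tr}\tau X)^{n-\lfloor\gamma n\rfloor}\|X\|^{\lfloor\gamma n\rfloor}.$$

This gives (7) and (A4).

In model (R), only (A4) needs proof. We have $M(X)\le\|X\|$. Closure under permutations and partial traces gives, for $t\ge0$,

$$h_n\big((X+tI)^{\otimes n}\big)\le\sum_{k=0}^n\binom nkM(X)^kt^{n-k}=(M(X)+t)^n .$$

Since $M$ is monotone, $|M(X)-M(Y)|\le\|X-Y\|$.

Model (U) need not satisfy (A2), so we compare it with a family that does. Let $\mathcal D_\delta$ be the compact set of states that are at least $\delta I$. For $\theta,\theta'\in\mathcal D_\delta$,

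$$\theta\le\theta'+\|\theta-\theta'\|I\le e^{\|\theta-\theta'\|/\delta}\,\theta'. \tag{15}$$

Let $W$ be the transportation distance between probability measures on $\mathcal D_\delta$, with cost $\|\theta-\theta'\|/\delta$. Write $\nu_\theta$ for the empirical distribution of $\theta_1,\dots,\theta_n$. Define

$$\mathcal A_n'=\big\{e^{-nW(\nu_\theta,\mu)}\,\theta_1\otimes\cdots\otimes\theta_n:\ \theta_i\in\mathcal D_\delta\big\},$$

with associated functions $h'_n$. Conditions (A1) and (A3) are clear. Condition (A2) follows from the convexity of $W(\cdot,\mu)$.

Put $\eta_n=W(\nu_\tau,\mu)$, which tends to $0$. By Birkhoff's theorem, an optimal transport between two $n$-point empirical distributions is given by a permutation $\pi$. So (15) yields

$$\theta_1\otimes\cdots\otimes\theta_n\le e^{nW(\nu_\theta,\nu_\tau)}\,\tau_{\pi(1)}\otimes\cdots\otimes\tau_{\pi(n)} .$$

The triangle inequality now gives the upper bound in

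$$e^{-n\eta_n}h_n(Y)\le h'_n(Y)\le e^{n\eta_n}h_n(Y),\qquad Y\ge0. \tag{16}$$

The lower bound follows by taking $\theta$ to be a reordering of $\tau$.

By (16), replacing $\mathcal A_n$ with $\mathcal A_n'$ changes no exponent. It also shows that the generating function of $\mathcal A'_n$ is

$$\lim_{n\to\infty}h'_n(X^{\otimes n})^{1/n}=\lim_{n\to\infty}\prod_{i=1}^n(\operatorname{tr}\tau_iX)^{1/n}=\exp\int\log\operatorname{tr}(\tau X)\,d\mu(\tau).$$

This function is finite and continuous, so Theorem 2 applies. ∎

## Appendix D: Proof of Theorem 4

Part b), with $a\downarrow0$, shows that the lower limit is at least $\Omega(0)$. We prove the matching upper bound.

An alternative of type (U) may be replaced by the family $\mathcal A'_n$ of Appendix C. Each of the three alternatives then has a constant $\kappa$ with the following property. For every $\omega$ in the family and every position $i$, some $\omega'$ in the family satisfies

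$$I_i\otimes\operatorname{tr}_i\omega\le\kappa\,\omega'. \tag{17}$$

In model (U), take $\omega'=\omega$ and $\kappa=1/\delta$. In models (B) and (R), replace system $i$ by the fixed positive definite state.

### A. Amplification

**Lemma 4.** *Let $\mathcal H_0$ be $\rho^{\otimes n}$, and let $\mathcal H_1$ satisfy Assumption A and (17). Suppose that, along a subsequence, there are tests $T$ with $p_n:=\operatorname{tr}\rho^{\otimes n}T\ge e^{-o(n)}$ and $\beta_n(T)\le e^{-nb+o(n)}$. Then $b\le\Omega(0)$.*

*Proof:* We use a standard polynomial that is small on $1,\dots,n$; see [24]. Fix a small $t>0$, and put $r=\lceil t^4n\rceil$ and $k=\lceil tn\rceil$. With $C_k$ the Chebyshev polynomial, let

$$q(x)=\prod_{j=1}^r\Big(1-\frac xj\Big)\cdot\frac{C_k\big(\frac{n+r-2x}{n-r}\big)}{C_k\big(\frac{n+r}{n-r}\big)} .$$

Then $q(0)=1$, and $q$ vanishes at $1,\dots,r$. For integers $r<j\le n$,

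$$|q(j)|\le2\,(en/r)^r\,e^{-2k\sqrt{r/n}} .$$

For small $t$ and large $n$, it follows that $\deg q\le2tn$ and $|q(j)|\le e^{-t^3n}$ for $1\le j\le n$.

Put $\|Y\|_0^2=\operatorname{tr}\rho^{\otimes n}Y^\dagger Y$ and $\|Y\|_1^2=h_{1,n}(YY^\dagger)$. Let $\mathsf E_i$ apply the map $Y\mapsto(\operatorname{tr}\rho Y)I$ to system $i$. These maps are commuting projections, and they are self-adjoint for the semi-inner product of $\|\cdot\|_0$. So we have an orthogonal decomposition

$$T=\sum_{S\subseteq\{1,\dots,n\}}T_S,\qquad T_S=\prod_{i\in S}(1-\mathsf E_i)\prod_{i\notin S}\mathsf E_i\,T,$$

in which $T_\emptyset=p_nI$. The operator $Z=p_n^{-1}\sum_Sq(|S|)T_S$ therefore satisfies

$$\|I-Z\|_0\le p_n^{-1}e^{-t^3n}. \tag{18}$$

To bound $\|Z\|_1$, write $\rho=\sum_x\rho_x|x\rangle\langle x|$, and let $Y_{xx}$ be the diagonal blocks of $Y$ at position $i$. Then $\mathsf E_iY=I_i\otimes\sum_x\rho_xY_{xx}$, and

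$$(\mathsf E_iY)(\mathsf E_iY)^\dagger\le I_i\otimes\sum_x\rho_xY_{xx}Y_{xx}^\dagger\le I_i\otimes\operatorname{tr}_i(YY^\dagger).$$

By (17), $\|\mathsf E_iY\|_1\le\sqrt\kappa\,\|Y\|_1$.

Newton's formula gives $q(x)=\sum_{j\le2tn}c_j\binom xj$. Here $|c_j|\le2^j$, because $|q|\le1$ on $0,\dots,n$. Since $\binom{|S|}{j}$ counts the subsets of $S$ of size $j$,

$$Z=p_n^{-1}\sum_{|J|\le2tn}c_{|J|}\prod_{i\in J}(1-\mathsf E_i)\,T .$$

Consequently,

$$\|Z\|_1\le p_n^{-1}\beta_n(T)^{1/2}\sum_{j\le2tn}\binom nj(2+2\sqrt\kappa)^j\le p_n^{-1}\beta_n(T)^{1/2}e^{n\eta(t)}, \tag{19}$$

where $\eta(t)\to0$ as $t\to0$.

Apply Lemma 2 with $Z_1=Z$ and $Z_0=I-Z$. By (18) and (19),

$$R_n\big(2t^3,\,b-2\eta(t)\big)\le e^{o(n)}$$

along the subsequence. Then (6) gives $b-2\eta(t)\le\Omega(2t^3)\le\Omega(0)$. Let $t\to0$. ∎

### B. Completion of the Proof

If $\mathcal H_0$ follows (I), apply Lemma 4 to optimal tests, for which $p_n\ge1-\varepsilon$. This gives the upper bound.

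Now let $\mathcal H_0$ follow (U), with states $\rho_i$. Let $\mathsf S$ denote averaging over permutations. We claim that

$$\mathsf S(\rho_1\otimes\cdots\otimes\rho_n)\le e^{o(n)}\,\bar\rho^{\otimes n}. \tag{20}$$

Round each $\rho_i$ to a state $\rho_i'$ in a fixed $\eta$-net of $\mathcal D_\delta$ with $k$ points, and put $\rho'=\frac1n\sum_i\rho_i'$. Expand $\rho'^{\otimes n}$ as a mixture of products of net points. The sequences having the type of $(\rho_1',\dots,\rho_n')$ carry weight at least $(n+1)^{-k}$ [25, Th. 11.1.4]. Therefore

$$\mathsf S(\rho_1'\otimes\cdots\otimes\rho_n')\le(n+1)^k\rho'^{\otimes n}.$$

Since $\|\rho'-\bar\rho\|\le\eta+o(1)$, two applications of (15) bound the left side of (20) by

$$(n+1)^k\,e^{n(2\eta+o(1))/\delta}\,\bar\rho^{\otimes n}.$$

As $\eta$ is arbitrary, (20) follows.

Let $\bar\Omega$ be the exponent function for the null hypothesis $\bar\rho^{\otimes n}$. By (20), an invariant test attaining $\beta^*_{n,\varepsilon}$ has $\operatorname{tr}\bar\rho^{\otimes n}T\ge e^{-o(n)}$. Lemma 4 gives

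$$\limsup_{n\to\infty}-\tfrac1n\log\beta^*_{n,\varepsilon}\le\bar\Omega(0).$$

By Jensen's inequality, $\varphi_0(f)\le\log\operatorname{tr}(f\bar\rho f^\dagger)$, so $\bar\Omega(0)\le\Omega(0)$. The lower limit is at least $\Omega(0)$, so all these quantities coincide. ∎

## References

[1] F. Hiai and D. Petz, "The proper formula for relative entropy and its asymptotics in quantum probability," *Commun. Math. Phys.*, vol. 143, 1991.

[2] T. Ogawa and H. Nagaoka, "Strong converse and Stein's lemma in quantum hypothesis testing," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[3] K. M. R. Audenaert, M. Nussbaum, A. Szkoła, and F. Verstraete, "Asymptotic error rates in quantum hypothesis testing," *Commun. Math. Phys.*, vol. 279, 2008.

[4] W.-N. Chen and I-H. Wang, "Anonymous heterogeneous distributed detection: Optimal decision rules, error exponents, and the price of anonymity," arXiv:1805.03554.

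[5] S. Marano and P. Willett, "Algorithms and fundamental limits for unlabeled detection using types," arXiv:1810.07563.

[6] F. G. S. L. Brandão and M. B. Plenio, "A generalization of quantum Stein's lemma," *Commun. Math. Phys.*, vol. 295, 2010.

[7] M. Hayashi and H. Yamasaki, "Generalized quantum Stein's lemma and second law of quantum resource theories," arXiv:2408.02722.

[8] L. Lami, "A solution of the generalised quantum Stein's lemma," arXiv:2408.06410.

[9] M. Berta, F. G. S. L. Brandão, and C. Hirche, "On composite quantum hypothesis testing," *Commun. Math. Phys.*, vol. 385, 2021.

[10] K. Fang, H. Fawzi, and O. Fawzi, "Generalized quantum asymptotic equipartition," arXiv:2411.04035.

[11] L. Lami, "Generalised quantum Sanov theorem revisited," arXiv:2510.06340.

[12] M. Mosonyi, Z. Szilágyi, and M. Weiner, "On the error exponents of binary state discrimination with composite hypotheses," arXiv:2011.04645.

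[13] K. Fang and M. Hayashi, "Error exponents of quantum state discrimination with composite correlated hypotheses," arXiv:2508.12901.

[14] D. Grinko and L. Lami, "Sample complexity of quantum resource testing via one-shot quantum blurring," arXiv:2607.24712.

[15] G. Mazzola, D. Sutter, and R. Renner, "Robust generalized quantum Stein's lemma," arXiv:2605.16500.

[16] F. Girardi, N. Datta, G. De Palma, and L. Lami, "Quantum Shannon theory made robust: A tale of three protocols for almost i.i.d. sources," arXiv:2605.18726.

[17] G. De Palma, M. Fanizza, C. Mowry, and R. O'Donnell, "Non-iid hypothesis testing: From classical to quantum," arXiv:2510.06147.

[18] S. Finski, "Submultiplicative norms and filtrations on section rings," arXiv:2210.03039.

[19] E. A. Poletsky, "Plurisubharmonic functions as solutions of variational problems," *Proc. Sympos. Pure Math.*, vol. 52, part 1, 1991.

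[20] F.-H. Vasilescu, "A characterization of the joint spectrum in Hilbert spaces," *Rev. Roumaine Math. Pures Appl.*, vol. 22, 1977.

[21] H.-C. Cheng and P.-C. Liu, "Multiple quantum hypothesis testing: One-shot pairwise bounds and sharp asymptotics," arXiv:2606.06246.

[22] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed. North-Holland, 1990.

[23] W. Rudin, *Functional Analysis*, 2nd ed. McGraw-Hill, 1991.

[24] J. Kahn, N. Linial, and A. Samorodnitsky, "Inclusion-exclusion: Exact and approximate," *Combinatorica*, vol. 16, 1996.

[25] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
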